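\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\title{Continuity and the critical exponent of crossing probabilities in fractal percolation on fine grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the random carpet obtained by repeatedly dividing rectangles into $n\times m$ arrays and keeping each piece with probability $p$. The case $m=n$ is Mandelbrot's fractal percolation. The probability $\theta(p)$ that $F$ crosses the unit square jumps from zero at a critical value $p_C$, and it has been an open question whether it jumps anywhere else. We prove that it does not, provided that $m/n$ is bounded and $n$ is large: $\theta$ is continuous on $[p_C,1]$ and continuously differentiable on $(p_C,1]$. For the same grids we find the critical exponent, showing that $\theta(p)-\theta(p_C)$ is comparable to $(p-p_C)^{1/2}$ as $p$ decreases to $p_C$.
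\end{abstract}

\section{Introduction}

Mandelbrot \cite{Man} proposed the following random set as a model of turbulence. Cut the unit square into $n\times n$ equal squares, keep each with probability $p$, and repeat indefinitely inside the squares that are kept. Chayes, Chayes and Durrett \cite{CCD} showed that the limit set has a discontinuous phase transition. The probability $\theta(p)$ that it joins two opposite sides of the square vanishes for $p$ below some $p_C\in(0,1)$, but $\theta(p_C)>0$. Dekking and Meester \cite{DM} gave a short proof. Falconer and Feng \cite{FF} obtained the same picture for self-affine carpets built on an $n\times m$ grid, where they proved that horizontal and vertical crossings have the same critical value.

More is known for fine square grids. Chayes and Chayes \cite{CC} proved that $p_C$ tends to the threshold of site percolation on $\mathbb Z^2$ as $n\to\infty$. Broman and Camia \cite{BC} proved that $\theta(p_C)\to1$, and related the rate of convergence of $p_C$ to near-critical percolation. A recent survey is \cite{KT}.

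These results say little about the function $\theta$ to the right of $p_C$. It is right-continuous, being a decreasing limit of increasing polynomials. But the feedback between scales which causes the jump at $p_C$ might cause further jumps. Falconer and Feng \cite[Question 4.2]{FF} ask whether $\theta$ is continuous on $[p_C,1]$, and point out that this appears to be open for square grids too.

We answer this question affirmatively for all sufficiently fine grids of bounded aspect ratio, and so for Mandelbrot's model with any large $n$. We also show that the jump at $p_C$ is followed by a square-root singularity. Such behaviour is familiar on hierarchical lattices, where the crossing probability satisfies a recursion in one variable and two fixed points collide; see for example \cite{HWN}. No such recursion is available for fractal percolation.

Our method is to differentiate twice. The second derivative of the probability that the deleted rectangles block the square counts pairs of rectangles acting in series, minus pairs acting in parallel. Near $p_C$, each level of the construction resembles near-critical site percolation with a correlation length $L$ much smaller than $n$. A gap at one level is therefore bridged at the next by a path which is at least $K=n/L$ correlation lengths long. Two rectangles anywhere along this path can be in series, whereas rectangles in parallel must typically lie within one correlation length of each other. So series pairs win by a factor $K$. As $K$ may grow only logarithmically with $n$, all comparisons have to be made with constants independent of $n$ and of the number of levels.

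We rely on Kesten's theory of near-critical percolation \cite{Kes,Nol} and on local modifications in the manner of Aizenman and Grimmett \cite{AG}. Other borrowed ideas are credited where they are used.

\section{Model and results}

Fix integers $m\ge n\ge2$ and $0\le p\le1$, and let $E_0=[0,1]^2$. Given $E_{k-1}$, divide each of its constituent rectangles into $nm$ closed rectangles of width $n^{-k}$ and height $m^{-k}$. Retain these independently with probability $p$, and let $E_k$ be the union of those retained. Put $F=\bigcap_kE_k$.

Let $\theta_H(p)$ be the probability that a component of $F$ meets the left and right sides of the square, and let $\theta_V(p)$ be the same for the top and bottom. By \cite{CCD,DM,FF} there is $p_C\in(0,1)$ such that both functions vanish on $[0,p_C)$ and both are positive on $[p_C,1]$.

\begin{theorem}\label{cont}
For every $\kappa\ge1$ there is $n_0$ such that, if $n\ge n_0$ and $n\le m\le\kappa n$, then $\theta_H$ and $\theta_V$ are continuous on $[p_C,1]$ and continuously differentiable on $(p_C,1]$. In particular $p_C$ is their only discontinuity.
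\end{theorem}

\begin{theorem}\label{sqrt}
Let $n,m$ be as in Theorem \ref{cont} and let $\theta$ be $\theta_H$ or $\theta_V$. There are $p_1>p_C$ and $0<c<C$, depending on $n$ and $m$, such that $\theta$ is strictly concave on $[p_C,p_1]$ and
$$c\,(p-p_C)^{-1/2}\le\theta'(p)\le C\,(p-p_C)^{-1/2}\qquad(p_C<p\le p_1).$$
Consequently $2c\,(p-p_C)^{1/2}\le\theta(p)-\theta(p_C)\le 2C\,(p-p_C)^{1/2}$ on this interval.
\end{theorem}

Both theorems come from differential inequalities for the finite approximations, stated in Proposition \ref{diff}. These are proved in Sections \ref{one}--\ref{ineq} under a smallness hypothesis. Section \ref{verify} shows that the hypothesis holds all the way down to $p_C$, and Section \ref{end} completes the proofs.

\section{Proofs}

Unless stated otherwise, $c$, $C$ and the constants implied by $\lesssim$, $\gtrsim$, $\asymp$ depend only on $\kappa$. We use the Harris and BK inequalities and Russo's formula freely, see \cite{Gri}.

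\subsection{Notation and standard estimates}

We work with the deleted rectangles, and put $s=1-p$ and $s_C=1-p_C$. Extend the grids to the whole plane, and call the closed $n^{-j}\times m^{-j}$ rectangles the {\it cells of level} $j\ge0$. In the process of {\it depth} $k$, each cell of level $1,\dots,k$ is deleted with probability $s$, independently and regardless of its ancestors. To {\it restore} a cell is to make it retained. Two sets {\it touch} if they intersect. A {\it chain} is a finite sequence of deleted cells, each touching the next, and {\it clusters} are the classes of cells joined by chains. A cell is {\it in} a region if it is contained in it.

A {\it crossing event} $A$ is the event that a chain in a given rectangle of level-0 cells joins two given opposite sides. We write $U,V$ for the half-planes beyond these sides and regard them as deleted. Let $h_k(s)$ be the probability at depth $k$ that the unit square is crossed in the direction transverse to that of $\theta$. For $s>0$, almost surely $F$ contains no grid vertex, so planar duality and compactness give
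$$\theta(1-s)=1-h(s),\qquad\text{where } h_k\nearrow h.$$
Distinct cells $e,f$ are {\it in series} if, given the other cells, $A$ occurs exactly when both are deleted. They are {\it in parallel} if $A$ occurs exactly when at least one is deleted. Then
\begin{equation}\label{russo}
h_k'=\sum_e\P(e\text{ pivotal}),\qquad
h_k''=\sum_{e\ne f}\big(\P(e,f\text{ in series})-\P(e,f\text{ in parallel})\big).
\end{equation}

Identify the cells of any one level with $\mathbb Z^2$, with the supremum distance. Let $B_r(z)$ be the union of the cells of the same level as $z$ within distance $r$ of it. Those at distance exactly $r$ form {\it layer} $r$. A {\it domino} is a pair of cells of equal level with a common side. It is {\it flawed} if a chain of strictly smaller cells in it crosses it the short way, that is, joins its two sides of length two cells. Let $q_i$ be the probability that a domino with $i$ levels beneath it is flawed, summed over the two orientations. Thus $q_0=0$, $h_i\le q_i$, and $q_i$ increases with $i$ and $s$.

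A chain or cluster of cells of level greater than $i$ is $i$-{\it long} if it touches two level-$i$ cells which do not touch each other. We often use the following fact.
\begin{equation}\label{flaw}
\begin{gathered}
\text{If an $i$-long chain has a cell in the level-$i$ cell $y$,}\\
\text{then $B_1(y)$ contains a flawed level-$i$ domino.}
\end{gathered}
\end{equation}
Indeed, the maximal piece of the chain in $B_1(y)$ through that cell is still $i$-long, so it crosses a row or column of $B_1(y)$ the short way. This crossing either misses one of the two end cells of the row or column, or traverses the middle cell from one end cell to the other.

We usually fix a level $1\le j\le k$. Cells of level $j$ are then called {\it sites}, those of level $j-1$ {\it blocks}, and those of level greater than $j$ {\it deep}. We write
$$q=q_{k-j+1},\qquad\phi=q_{k-j}$$
for the flaw probabilities of dominoes of blocks and of sites. By self-affinity, results on crossing events also apply to crossings of a rectangle of blocks by cells of level at least $j$.

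A site $z$ is {\it interior} if $B_{102}(z)$ lies in one block. It is {\it clean} if $B_{101}(z)\setminus B_3(z)$ contains no flawed domino of sites. The same terms apply at every level. A run of deep cells which is not $j$-long can be dropped from a chain, because the larger cells at its two ends touch. So \eqref{flaw} gives:
\begin{equation}\label{buffer}
\begin{gathered}
\text{if $z$ is clean, the deep cells in $B_{100}(z)\setminus B_4(z)$ lie on no $j$-long chain,}\\
\text{and do not affect which cells of level at most $j$ are joined.}
\end{gathered}
\end{equation}

Now consider sites alone. Deleted paths may use diagonal steps, while retained paths may not. Let $s_0$ be the critical value of $s$, so that $1-s_0$ is the site percolation threshold of $\mathbb Z^2$. For small $\delta=s_0-s>0$ let $L$ be Kesten's characteristic length, which increases to infinity as $\delta\searrow0$. Let $\pi(r)$ be the probability of four alternating arms from a site to distance $r$. The following hold for $1\le r\le R$, with $R$ at most any fixed multiple of $L$.

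\begin{itemize}
\item[(P1)] Rectangles of size $R$ and bounded aspect ratio are crossed by paths of either type with probability $\gtrsim1$. For every $t\ge L$, a deleted path leads from $B_L(z)$ to distance $t$ with probability $\lesssim e^{-ct/L}$.
\item[(P2)] Four alternating arms cross an annulus of radii $r,R$ with probability $\lesssim\pi(R)/\pi(r)$. Also $\pi(2r)\asymp\pi(r)$ and $L^2\pi(L)\asymp1/\delta$, and $r^2\pi(r)\lesssim(r/R)^\eta R^2\pi(R)$ for some $0<\eta<1$.
\item[(P3)] A half-annulus of radii $r,R$ is crossed by both a deleted and a retained path with probability $\lesssim r/R$.
\item[(P4)] With probability $\gtrsim\pi(L)$, four alternating arms from $z$ land in prescribed disjoint intervals of $\partial B_L(z)$ of length $\asymp L$ and have fences there, so that they can be prolonged by rectangle crossings.
\end{itemize}
These estimates are standard. They go back to \cite{Kes}, and the exponent $\eta$ comes from the five-arm estimate of \cite{KSZ}. An account is given in \cite[Sections 3--7]{Nol}, with other lattices discussed in its Section 8.1. In particular (P3) is the universal two-arm bound in a half-plane, whose proof uses only (P1) and translation invariance.

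An $L$-{\it box} is a box $B_L(y)$ with $y\in L\mathbb Z^2$. Put
$$K=n/L,\qquad\lambda=\lambda_j=Kq/\delta .$$
Throughout Sections \ref{one}--\ref{ineq} we assume
\begin{equation}
0<\delta\le\eps,\qquad K\ge1/\eps,\qquad q_{k-1}\le\eps\delta,\qquad q_k\le\eps. \tag{H$_k$}
\end{equation}
Here $\eps$ is a sufficiently small constant depending on $\kappa$. Implied constants do not depend on $\eps$, and $o(1)$ denotes a quantity tending to zero with $\eps$, uniformly in everything else. Note that (H$_k$) implies (H$_i$) for $i\le k$, and that $\phi\le\eps\delta$ and $q\le\eps$ at every level.

\subsection{Pivotal sites at one level}\label{one}

A {\it background} labels each block as ordinary, full or empty. In a full block all sites count as deleted, and in an empty block no cell does. A crossing event and the cells of level less than $j$ determine a background. The full blocks are those in $U\cup V$ or in a deleted cell of the rectangle, and the empty ones are the remaining blocks outside the rectangle.

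Fix a background and a site $z$ in an ordinary block. Let $W(z;r,R)$ be the event that, after some of the deep cells are restored, the annulus $B_R(z)\setminus B_r(z)$ is crossed by two distinct clusters of cells in that annulus. If $r\ge R$ this is the sure event. Let $\rho_2$ be one plus the distance from $z$ to the nearest corner site of a block. Let $\rho_1$ be the smaller of $\rho_2$ and the distance to the nearest site of a non-ordinary block. Put
$$w_z(R)=\pi(R\wedge\rho_1)\,\frac{R\wedge\rho_1}{R\wedge\rho_2},$$
so that $w_z(2R)\asymp w_z(R)$. For $R\lesssim L$, summing over sites of ordinary blocks,
\begin{equation}\label{wsum}
\sum_{y\in B_{CR}(z)}w_y(R)\lesssim R^2\pi(R),\qquad
\sum_{\substack{y\in B_{CL}(z)\\ y\text{ not interior}}}w_y(L)=o(1)/\delta .
\end{equation}
To see this, truncate $\rho_1,\rho_2$ at $R$. By (P2), $w_y(R)\lesssim R^2\pi(R)(\rho_1/R)^\eta/(\rho_1\rho_2)$. For dyadic $r_1\le r_2\le R$ there are $\lesssim r_1r_2$ sites with $\rho_i\asymp r_i$, which gives the first bound. There are $\lesssim r_2$ non-interior sites with $\rho_2\asymp r_2$, so the second sum is $\lesssim L^{-\eta}(\log L)/\delta$.

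We first show that the deep cells do not spoil the arm estimates. The induction is modelled on the four-arm stability arguments of \cite{GPS,BN}.

\begin{lemma}\label{stab}
For $1\le r\le R\le30L$ we have $\P(W(z;r,R))\lesssim w_z(R)/w_z(r)$. If all blocks are ordinary, the probability that a given $L$-box meets a cluster which meets at least $N$ different $L$-boxes is $\lesssim e^{-cN}$.
\end{lemma}

\begin{proof}
Without deep cells the first bound follows from (P2) at radii below $\rho_1$, and from (P3) at radii between $\rho_1$ and $\rho_2$. In general we prove it with a constant $\Lambda$, by induction on $R-r$.

On $W(z;r,R)$, keep a minimal set of deleted deep cells for which there are two crossing clusters. If none of these lies at a distance from $z$ in $[40r,R/4]$, the bound without deep cells applies to this smaller annulus. Otherwise one of them, $f$, lies in a site $y$ at such a distance $d$. By minimality, every crossing in the cluster of $f$ uses $f$. So the two halves of a minimal crossing chain lie in different clusters once $f$ is restored, and $W(y;1,d/4)$ occurs. The run of deep cells through $f$ in this chain is $j$-long, so $B_1(y)$ contains a flawed domino. Also $W(z;r,d/2)$ and $W(z;2d,R)$ occur. These four events are independent. By \eqref{wsum} and (P2), $\sum_yw_y(d/4)\lesssim1/\delta$. Hence
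$$\P(W(z;r,R))\le(C+C\Lambda^3\phi/\delta)\,w_z(R)/w_z(r),$$
which closes the induction if $\Lambda=2C$ and $\eps$ is small.

The same argument applies to a single crossing of $B_{4\ell L}(z)\setminus B_{\ell L}(z)$. Either sites alone cross the middle third, or some $y$ there has $W(y;1,L)$ and a flawed domino in $B_1(y)$. The probability is $\lesssim\ell e^{-c\ell}+\ell^2\eps$. This is as small as we wish if we fix $\ell$ large and then take $\eps$ small. The second claim follows by a Peierls argument on boxes of size $\ell L$.
\end{proof}

Fix a crossing event and blocks $x,x'$ at distance at most 4. Given sites $z\subset x$ and $z'\subset x'$, a {\it variant} of a configuration is obtained by restoring any deep cells and by changing at will
\begin{itemize}
\item the cells of level less than $j$ and the cells outside $B_1(x)\cup B_1(x')$,
\item the cells in $B_{101}(z)\cup B_{101}(z')$.
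\end{itemize}
Let $T_{\rm ser}(z,z')$ be the event that, in some variant, a cell $e$ in $x\cap B_{101}(z)$ and a cell $f$ in $x'\cap B_{101}(z')$ are in series. Define $T_{\rm par}(z,z')$ likewise. Taking $z'=z$, let $T(z)$ be the event that in some variant a cell $e$ in $x\cap B_{101}(z)$ is pivotal. These events do not depend on the cells listed above.

\begin{lemma}\label{upper}
Uniformly in the crossing event, and summing over $z\subset x$ and $z'\subset x'$,
\begin{gather*}
\sum_z\P(T(z))\lesssim\lambda,\qquad\sum_{z\text{ not interior}}\P(T(z))=o(1)\lambda,\\
\sum_{z,z'}\P(T_{\rm par}(z,z'))\lesssim\lambda/\delta,\qquad
\sum_{z,z'}\P(T_{\rm ser}(z,z'))\lesssim K\lambda/\delta .
\end{gather*}
\end{lemma}

\begin{proof}
In this proof a {\it long cluster} is a $(j-1)$-long cluster of the cells of level at least $j$ in $B_5(x)$, with no background. Let $Y$ be the number of $L$-boxes within distance $100L$ of a long cluster. By \eqref{flaw} and the BK inequality, there are $i$ or more long clusters with probability at most $(Cq)^i$. By Lemma \ref{stab}, some cluster meets more than $\mu K$ boxes with probability $\lesssim K^2e^{-c\mu K}$. Always $Y\lesssim K^2$, and $q\ge q_1\gtrsim e^{-CK}$ by (P1). Taking $\mu$ to be a large constant gives
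\begin{equation}\label{Y}
\E Y\lesssim Kq,\qquad\E Y^2\lesssim K^2q .
\end{equation}

To {\it fill} a box is to delete all its sites. Suppose that we fill one box of radius $\asymp L$, or two whose doubles are disjoint, and that one of them then belongs to a long cluster. If each box is surrounded within its double by a circuit of deleted sites, then the corresponding circuit belongs to a long cluster without any filling. By (P1) and Harris' inequality, the probability that specified filled boxes belong to long clusters is therefore at most a constant times the probability that long clusters meet their doubles.

Suppose that $T(z)$ occurs. In the variant, with $e$ restored, the clusters of $U$ and $V$ are distinct and both touch $e$. So $W(z;101,L)$ occurs for some background, and only boundedly many backgrounds matter near a given $L$-box. In a crossing chain, the run through $e$ of cells in ordinary blocks joins two full blocks which do not touch. Its part in $B_1(x)$ is thus $(j-1)$-long, and $B_L(z)$ belongs to a long cluster when filled. This event is independent of $W(z;101,L)$. Summing over each $L$-box by \eqref{wsum}, and then over boxes by \eqref{Y}, proves the first two bounds.

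For pairs, each of $e,f$ is pivotal for a suitable state of the other. Let $d=|z-z'|\vee1$. If $d\le10L$, then for some background the events
$$W(z;101,d/3),\qquad W(z';101,d/3),\qquad W(z;2d+101,30L)$$
occur, and $B_{30L}(z)$ belongs to a long cluster when filled. These four events are independent, and the first three have joint probability $\lesssim w_z(L)w_{z'}(d)$. As $\sum_{z'}w_{z'}(d)\lesssim1/\delta$, such pairs contribute $\lesssim\lambda/\delta$ to both sums.

If $d>10L$, then $W(z;101,L)$ and $W(z';101,L)$ occur for some background. Summing over a pair of $L$-boxes, these give a factor $\lesssim\delta^{-2}$. Let $G$ and $G'$ be the events that $B_L(z)$, respectively $B_L(z')$, belongs to a long cluster when both are filled. Both occur, and they depend only on cells outside the two boxes. So the series pairs contribute $\lesssim\delta^{-2}\E Y^2\lesssim K\lambda/\delta$.

For a parallel pair put $\rho=d/(100\kappa)\le n/20$, and suppose that $\rho>2L$. The full blocks meeting $B_{4\rho+1}(z')$ all touch one another. So, with $e,f$ restored, one of the clusters of $U$ and $V$ contains none of them. Say it is that of $V$. In this cluster take a chain $\gamma$ from $V$ to $e$, and a chain $\gamma'$ from $f$ stopped at its first member $v$ in $\gamma$, counting $V$ as a member. The route from $f$ through $v$ to $e$ crosses the annulus $B_{4\rho}(z')\setminus B_\rho(z')$. Hence this annulus contains a chain of diameter at least $\rho$ which avoids $v$ and lies either in $\gamma'$ or in the part of $\gamma$ between $v$ and $e$. In the first case it shares no cell with some crossing through $e$. In the second it shares no cell with some crossing through $f$. So it occurs disjointly from $G\cup G'$. By the BK inequality and Lemma \ref{stab}, this has probability $\lesssim e^{-cd/L}(\P(G)+\P(G'))$. If $\rho\le2L$ the same bound holds for $G$ itself. The parallel pairs therefore contribute $\lesssim\delta^{-2}\E Y\lesssim\lambda/\delta$.
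\end{proof}

We need matching lower bounds. Suppose that left-right crossings of dominoes account for at least half of $q$; otherwise exchange rows and columns in what follows. For a block $x$, let $A_x$ be the event that cells of level at least $j$ cross the middle column of $B_4(x)$ from left to right. By \eqref{flaw}, $\P(A_x)\lesssim q$.

If $x$ is clean, let $\mathcal N$ be the set of interior clean sites in $x$ which are deleted and pivotal for $A_x$. Otherwise let $\mathcal N=\emptyset$. Two sites of $\mathcal N$ are {\it separated} if their distance exceeds 300, and $A_x$ fails when either one is restored and the box of radius 100 about the other is filled.

\begin{lemma}\label{lower}
We have $\E|\mathcal N|\gtrsim\lambda$, and the expected number of separated pairs is $\gtrsim K\lambda/\delta$.
\end{lemma}

\begin{proof}
We begin by confining connections to a cone, as in Ornstein--Zernike theory \cite{CI}. Let $u(t)$ be the probability that a chain of cells of level at least $j$ joins $B_L(0)$ to the half-plane $\{\xi_1\ge t\}$, in site coordinates. Adding a circuit round $B_L(0)$ shows that $u(t-L)\le Cu(t)$. Consider the region
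$$\Gamma=\{\xi:\ \xi_1\ge-\mu L,\ |\xi_2|\le\mu(L+\xi_1^+)\}.$$
By the BK inequality and Lemma \ref{stab}, the probability that such a chain visits the $L$-box centred at $(iL,i'L)$ on its way is $\lesssim e^{-c(|i|+|i'|)}C^{i^+}u(t)$. For a large constant $\mu$, the sum over the boxes not contained in $\Gamma$ is at most $u(t)/2$. So with probability at least $u(t)/2$ there is such a chain in $\Gamma$.

Let $z\subset x$ be at distances $t,t'\ge n/3$ from the two sides of the column. A crossing of a domino in this column meets the vertical line through $z$ in one of $\lesssim K$ boxes of radius $L$. So $q\lesssim Ku(t)u(t')$ by the BK inequality.

Take $z$ as origin. Let $\mathcal E_z$ be the event that $z$ is deleted, and that it has four arms as in (P4) which are prolonged as follows.
\begin{itemize}
\item The right deleted arm is continued horizontally to a deleted circuit round the box of radius $L$ centred at $((\mu+3)L,0)$. A chain in the corresponding translate of $\Gamma$ joins this box to the right side of the column. The left arm is treated symmetrically.
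\item The two retained arms are continued by retained sites to infinity, upwards and downwards, in the region $|\xi_2|>\mu|\xi_1|$.
\end{itemize}
The first extensions lie in $|\xi_2|\le\mu|\xi_1|$, and the second have probability $\gtrsim1$ by (P1). Kesten's extension of Harris' inequality \cite[Lemma 3]{Kes} lets us add increasing and decreasing extensions in disjoint regions. It gives $\P(\mathcal E_z)\gtrsim\pi(L)u(t)u(t')$. Hence
$$\sum_z\P(\mathcal E_z)\gtrsim n^2\pi(L)q/K\asymp\lambda .$$

On $\mathcal E_z$, restore all deep cells except those of the two chains. Then $z$ is pivotal for crossing a sufficiently tall piece of the column, so $T(z)$ occurs for that crossing event. Cleanness of $z$ and of $x$ is independent of $T(z)$. By Lemma \ref{upper}, requiring $z$ to be interior and $z,x$ to be clean removes only $o(1)\lambda$ from the sum. When $x$ is clean the crossing lies in $B_4(x)$ by \eqref{buffer}, so $z$ is pivotal for $A_x$.

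Now delete the restored cells again, one at a time. If $z$ ceases to be pivotal, then at some stage it is in parallel with a deep cell, lying in a site $y$ say. Then $T_{\rm par}(z,y)$ occurs for $A_x$ and, independently, $B_1(y)$ contains a flawed domino. By Lemma \ref{upper} this costs $\lesssim\phi\lambda/\delta\le\eps\lambda$ in total. Thus $\E|\mathcal N|\gtrsim\lambda$.

Since $\mathcal N$ is empty off $A_x$, the Cauchy--Schwarz inequality gives
$$\E|\mathcal N|^2\gtrsim\lambda^2/q=K\lambda/\delta .$$
Pairs within distance 300 contribute $\lesssim\E|\mathcal N|\lesssim\lambda$. Suppose that $z,z'\in\mathcal N$ are further apart, and that $A_x$ occurs when $z'$ is restored and $B_{100}(z)$ is filled. Filling this box one site at a time, we find a site in parallel with $z'$, so $T_{\rm par}(z,z')$ occurs. Such pairs contribute $\lesssim\lambda/\delta$. As $K\ge1/\eps$, the second claim follows.
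\end{proof}

\subsection{Passing between levels}

We shall join configurations at different levels by changing boundedly many sites. Such modifications need care at corners, as pointed out in \cite{BBR}, so we give the details. Here a path is a sequence of sites, each touching the next.

\begin{lemma}\label{route}
Let $a,b$ be non-touching sites in layer $5$ about $z$. Let $\gamma,\gamma'$ be chains from outside $B_{100}(z)$ to $B_{10}(z)$ which do not touch each other and which consist of sites within $B_{100}(z)$. Then there is a rectangle $Q$ with $B_{89}(z)\subset Q\subset B_{90}(z)$ having the following property. The first sites $a',b'$ of $\gamma,\gamma'$ in $Q$ can be linked to $a,b$, in some order, by two non-touching paths which, apart from their ends, lie in $Q\setminus B_5(z)$ and avoid the outermost layer of $Q$.
\end{lemma}

\begin{proof}
Call $a',b'$ exceptional if one is a corner of $Q$ and the other is two steps from it along a side. Try $Q=B_{90}(z)$. If the pair is exceptional, with $a'$ the corner, remove from $Q$ the side containing $a'$ but not $b'$. Then $b'$ is unchanged and is one step from a corner, so the new pair is not exceptional.

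Name the sites so that the shorter boundary arc from $b'$ to $a'$ runs clockwise. Step from $a'$ to its most clockwise neighbour in the next layer inwards, and continue for 20 steps clockwise in that layer. Do the same anticlockwise from $b'$. To check that these paths do not touch, number both layers clockwise, with 0 at the nearest corner. The inner neighbours of the outer site $i$ are $\{0\}$ for $i=0$, $\{0,1\}$ for $i=1$ and $\{i-2,i-1,i\}$ for $i\ge2$, and symmetrically for $i<0$. So the most clockwise neighbour increases strictly with $i$, except that $-2,-1,0$ share it. Hence, for a non-exceptional pair, neither path touches the start of the other. The two first steps are at least as far apart in the numbering as $a',b'$, and keep their numbers if $b'<0<a'$, so they do not touch either.

From $a$ and $b$ go straight outwards to layer 40, and then 20 steps away from each other along that layer. Both pairs of ends are now well apart, and they can be joined across the remaining annulus.
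\end{proof}

The {\it core} of a site $z$ consists of $z$ itself and the deep cells in $B_4(z)$. Let $\Sigma$ be a set of sites in $B_5(z)$, not including $z$, of which exactly two, $a$ and $b$, lie in layer 5. Suppose that $a,b$ do not touch. The event that $a$ is joined to $b$ through $\Sigma$ and the deleted cells of the core is a {\it local event} at $z$. A cell $e\subset z$ is a {\it key} if it is pivotal for some local event. This depends only on the core.

Fix a crossing event $A$. A site $z$ is a {\it gate} if, after the deep cells in $B_{100}(z)$ are restored, the sites there can be set so that $U$ and $V$ lie in different clusters, each containing a site of $B_{10}(z)$. This does not depend on the cells in $B_{100}(z)$.

Sites $z,z'$ at distance more than 300 form a {\it double gate} if, after the same operations in $B_{100}(z)$ and $B_{100}(z')$, there can be three distinct clusters as follows. They join $U$ to $B_{10}(z)$, $B_{10}(z)$ to $B_{10}(z')$, and $B_{10}(z')$ to $V$. The first misses $B_{100}(z')$ and the third misses $B_{100}(z)$.

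We make three observations.
\begin{itemize}
\item[(a)] If $z$ is interior and clean and $e\subset z$ is pivotal, then $z$ is a gate and $e$ is a key. Indeed, take a minimal crossing chain through $e$ avoiding the cells in \eqref{buffer}. Its two ends, stopped on entering $B_{10}(z)$, show that $z$ is a gate. Follow it from $e$ in both directions until layer 5 is reached. The sites other than $z$ met on the way form a set $\Sigma$ showing that $e$ is a key.
\item[(b)] In the same way, a separated pair in $\mathcal N$, suitably ordered, is a double gate for $A_x$.
\item[(c)] Let the block $x$ be retained. A cell strictly inside $x$ which is pivotal for $A_x$ is pivotal for a local event at $x$, and similarly for a pair in series. Take $\Sigma$ to be two straight rays of blocks leading outwards from the ends of a crossing chain.
\end{itemize}

\begin{lemma}\label{glue}
Let $z$ be an interior site. Let $\mathcal I$ be an event determined by its core, and choose a local event as a function of the core. Let $\mathcal O$ be an event which does not depend on the cells in $B_{100}(z)$ and on which $z$ is a gate. Then, with probability
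$$\gtrsim\P(\mathcal I,\ z\text{ clean})\;\P(\mathcal O,\ z\text{ clean}),$$
both $\mathcal I$ and $\mathcal O$ occur and $A$ agrees with the chosen local event however the cells in $z$ are altered.

The same holds for a double gate of interior sites, with one factor for each of the two cores and the factor $\P(\mathcal O,\ z,z'\text{ clean})$. In this case $A$ agrees with the intersection of the two local events.
\end{lemma}

\begin{proof}
The site $z$ is clean exactly when neither $B_{100}(z)\setminus B_3(z)$ nor $B_{101}(z)\setminus B_4(z)$ contains a flawed domino of sites. Condition on the core and on the cells not in $B_{100}(z)$. Both requirements are decreasing in the remaining cells. Among the conditioned cells, the first involves only the core and the second only the outside. By Harris' inequality,
$$\P(\mathcal I,\ \mathcal O,\ z\text{ clean})\ge\P(\mathcal I,\ z\text{ clean})\,\P(\mathcal O,\ z\text{ clean}).$$
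The event on the left does not depend on the sites of $B_{100}(z)$ other than $z$. At a constant cost in probability we may therefore prescribe their states.

Start from states showing that $z$ is a gate, and apply Lemma \ref{route}. In $Q$, apart from $z$, let the deleted sites be exactly those of $\Sigma$ and of the two paths. By \eqref{buffer}, we may ignore the deep cells in $B_{100}(z)\setminus B_4(z)$. The paths then touch other deleted cells only at their ends. So $U$ is joined to $V$ if and only if the local event occurs.

For a double gate, use Harris' inequality at both sites. Modify first at $z$, with the middle chain directed from $z'$ to $z$. Then modify at $z'$, with what remains of that chain reversed. Neither modification disturbs the outer chain used in the other.
\end{proof}

Let $z$ be a level-$j$ cell and $e\subset z$. Let $M_j(e)$ be the event that $e$ can be made pivotal for $A$ without changing the deep cells in $B_1(z)$. Let $O_j(z)$ be the event that some cell in $z$ can be made pivotal by changing only cells in $B_3(z)$. If $x$ is the block containing $z$ and $j\ge2$, then
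\begin{equation}\label{nest}
M_{j-1}(e)\subset T(z)\cap M_j(e),\qquad O_j(z)\subset O_{j-1}(x)\cap T(z),
\end{equation}
and in each case the two events on the right are independent. Define
\begin{align*}
\alpha_j&=\sum_{e\subset z}\P(z\text{ is clean},\ e\text{ is a key}),&
\bar\alpha_j&=\max_z\sum_{e\subset z}\P(M_j(e)),\\
\beta_j&=\sum_{z\text{ interior}}\P(z\text{ is a clean gate}),&
\bar\beta_j&=\sum_z\P(O_j(z)),
\end{align*}
where $z$ ranges over the level-$j$ cells of the rectangle being crossed. Note that $\alpha_j$ does not depend on $A$ or $z$, and depends on $j,k$ only through $k-j$. The barred quantities arise in upper bounds and the others in lower bounds. The next lemma shows that they are comparable, with no loss from level to level.

\begin{lemma}\label{compare}
For $2\le j\le k$,
$$\alpha_{j-1}\gtrsim1+\lambda_j\alpha_j,\qquad\beta_j\gtrsim\lambda_j\beta_{j-1},\qquad\bar\beta_j\lesssim\lambda_j\bar\beta_{j-1}.$$
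For $1\le j\le k$ we have $1+\bar\alpha_j\lesssim\alpha_j$. If $A$ is a crossing of the unit square, then $\beta_1\ge1/C_*$ and $\bar\beta_j\le(2+C_*2^{-j})\beta_j$, where $C_*$ depends only on $n$ and $m$.
\end{lemma}

\begin{proof}
If there is no flawed domino near $z$, then $z$ itself is a key, with $\Sigma$ a straight line. So $\alpha_j\ge1/2$.

By Lemma \ref{lower} and (a), the sum over interior $z\subset x$ of the probability that $x$ is clean and $z$ is a clean gate for $A_x$ is $\gtrsim\lambda_j$. Lemma \ref{glue}, applied to $A_x$, gives
\begin{equation}\label{Ax}
\sum_{e\subsetneq x}\P(x\text{ clean},\ e\text{ pivotal for }A_x)\gtrsim\lambda_j\alpha_j .
\end{equation}
With (c) this proves the first inequality. For the second, apply Lemma \ref{glue} one level up, at an interior block $x$. Take $\mathcal I$ to be the event that $x$ is retained and that a given interior site $z$ is clean and pivotal for $A_x$. Then $z$ becomes pivotal for $A$, and so is a gate by (a). Now sum over $z$ and $x$, using Lemma \ref{lower}. The third inequality follows from \eqref{nest} and Lemma \ref{upper}.

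Next separate the interior clean sites, to which (a) applies, from the others. Cleanness of $z$ fails with probability $\lesssim\phi$, independently of the events on the right of \eqref{nest}. Lemma \ref{upper} gives
$$\bar\alpha_{j-1}\le1+C\lambda_j\alpha_j+o(1)\lambda_j\bar\alpha_j,\qquad
\bar\beta_j\le\beta_j+o(1)\lambda_j\bar\beta_{j-1}.$$
Divide by the lower bounds just proved. For small $\eps$ we get
$$\frac{\bar\alpha_{j-1}}{\alpha_{j-1}}\le C+\frac12\,\frac{\bar\alpha_j}{\alpha_j},\qquad
\frac{\bar\beta_j}{\beta_j}\le1+\frac12\,\frac{\bar\beta_{j-1}}{\beta_{j-1}}.$$
The first recursion starts from $\bar\alpha_k\le1$. For the second, $\bar\beta_1\le nm$. A central level-1 site is a clean gate if the deleted sites are exactly those of the straight crossing through it, and no level-1 domino in or next to the square is flawed. By Harris' inequality this has probability bounded below in terms of $n$ and $m$.
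\end{proof}

\subsection{The differential inequalities}\label{ineq}

Let $I_j=I_j^k$ be the expected number of level-$j$ cells which are pivotal for crossing the unit square at depth $k$. Thus $h_k'=\sum_{j=1}^kI_j$.

\begin{prop}\label{diff}
Assume {\rm(H$_k$)}. With constants $c,C$ depending only on $n$ and $m$,
\begin{gather}
c\sum_{j=1}^kI_j\,(h_{k-j+1}')^2-C(h_k')^2\ \le\ h_k''\ \le\ C\sum_{j=1}^kI_j\,(h_{k-j+1}')^2,\label{second}\\
\sum_{i=j}^kI_i\le C\,I_j\,h_{k-j+1}'\quad(1\le j\le k),\qquad q_k'\le Ch_k'.\label{tail}
\end{gather}
\end{prop}

\begin{proof}
Say that distinct cells $e,f$ {\it split} at level $j$ if $j$ is least such that one of them has level $j$ or their level-$j$ ancestors are at distance at least 3. Let $S_j$ and $P_j$ be the contributions of such pairs to the series and parallel terms of \eqref{russo}, so that $h_k''=\sum_j(S_j-P_j)$.

Let $e,f$ split at level $j\ge2$, with $e\subset z\subset x$ and $f\subset z'\subset x'$. The blocks $x,x'$ are within distance 2. If $e,f$ are in parallel then
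$$O_{j-1}(x),\qquad T_{\rm par}(z,z'),\qquad M_j(e),\qquad M_j(f)$$
all occur. These events are independent if $|z-z'|\ge3$. Otherwise one of $e,f$ is a site, and we omit its event $M_j$. The same holds for pairs in series. Lemmas \ref{upper} and \ref{compare} give
\begin{equation}\label{SP}
P_j\lesssim\bar\beta_{j-1}\,\frac{\lambda_j}{\delta}\,\alpha_j^2,\qquad
S_j\lesssim K\,\bar\beta_{j-1}\,\frac{\lambda_j}{\delta}\,\alpha_j^2 .
\end{equation}

For a lower bound, use Lemma \ref{lower}, observation (b) and Lemma \ref{glue} to put a key at each site of a double gate for $A_x$. Summing over pairs in $x$ which split at level $j$,
$$\sum_{e,f}\P(x\text{ clean},\ e,f\text{ in series for }A_x)\gtrsim K\,\frac{\lambda_j}{\delta}\,\alpha_j^2 .$$
Applying (c) and Lemma \ref{glue} at $x$, we obtain
\begin{equation}\label{Slow}
S_j\gtrsim K\,\beta_{j-1}\,\frac{\lambda_j}{\delta}\,\alpha_j^2 .
\end{equation}
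By Lemma \ref{compare} there is $j_0=j_0(n,m)\ge2$ such that $\bar\beta_{j-1}\le3\beta_{j-1}$ for $j\ge j_0$. The constants in \eqref{SP} and \eqref{Slow} depend only on $\kappa$, while $K\ge1/\eps$. So for small $\eps$,
\begin{equation}\label{win}
P_j\le S_j/2\qquad(j_0\le j\le k).
\end{equation}

For the rest of the proof, constants may depend on $n,m$, and $\approx$ denotes comparability in this sense. We have $\lambda_j\approx1$, since $q\ge s^n$ and $1/\delta\lesssim L^2\le n^2$. Lemma \ref{glue} with $e=z$ gives $I_j\ge c\beta_j$, and clearly $I_j\le\bar\beta_j$. With Lemma \ref{compare} this yields $I_j\approx\beta_j\approx\bar\beta_j$, and $\beta_j\approx\beta_{j-1}$ for $j\ge2$.

Also $c\beta_1\alpha_1\le h_k'\le nm\,\bar\alpha_1$, so $h_k'\approx\alpha_1$. The same upper bound for domino crossings gives $q_k'\le Ch_k'$. Using this at depth $k-j+1$ shows that $\alpha_j\approx h'_{k-j+1}$. If $e\subset z$ is pivotal then the independent events $O_j(z)$ and $M_j(e)$ occur. So $\sum_{i\ge j}I_i\le\bar\beta_j\bar\alpha_j$, which proves \eqref{tail}.

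For $j\ge j_0$, \eqref{SP}--\eqref{win} give $S_j-P_j\approx I_j(h_{k-j+1}')^2$. For $j<j_0$ we have $S_j+P_j\le CI_j(h_{k-j+1}')^2$, using $S_1+P_1\le C(1+\bar\alpha_1)^2$ when $j=1$. Each of these boundedly many terms is at most $C(h_k')^2$, because $I_j\le(nm)^{j_0}$ and $\alpha_j\le C\alpha_1$. This proves \eqref{second}.
\end{proof}

We also need a first-order inequality with constants independent of $n$. Let $g_k$ be the probability at depth $k$ that a strip of nine unit squares is crossed the short way, summed over the two orientations. By \eqref{flaw}, $q_k\le g_k\lesssim q_k$.

\begin{lemma}\label{growth}
If $k\ge2$ and {\rm(H$_k$)} holds, then $(\log g_k)'\gtrsim(K/\delta)(1+g_{k-1}')$.
\end{lemma}

\begin{proof}
The proof of \eqref{Ax} is valid for $j=1$, and gives $g_k'\gtrsim\lambda_1\alpha_1\gtrsim(K/\delta)g_k\alpha_1$. By self-affinity, $g_{k-1}'$ counts the pivotal cells for crossings of strips of nine blocks at level $j=2$. If $e\subset z$ is such a cell then $T(z)$ and $M_2(e)$ occur. Lemmas \ref{upper} and \ref{compare} give $1+g_{k-1}'\lesssim1+\lambda_2\alpha_2\lesssim\alpha_1$.
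\end{proof}

\subsection{Verification of the hypothesis}\label{verify}

The constant $\eps$ is now fixed. We choose $\delta_0>0$ small and then $n_0$ large. The first lemma treats parameters away from $s_0$, by an induction over levels as in \cite{CC}.

\begin{lemma}\label{far}
Fix $\delta_0>0$ and let $n$ be large. For $0\le s\le s_0-\delta_0/2$ and all $k$ we have $q_k\le e^{-cn}$, where $c$ depends on $\delta_0$. On this interval $h_k'$ and $|h_k''|$ are bounded uniformly in $k$. In particular $s_C\ge s_0-\delta_0/2$.
\end{lemma}

\begin{proof}
Mark a site $y$ if $B_1(y)$ contains a flawed domino of sites. The marks have finite range of dependence and density $\lesssim\phi$, and are independent of the states of the sites. If $\phi$ is small, they are dominated by independent marks of density $\delta_0/4$, by \cite{LSS}. The deleted or marked sites are then subcritical. By \eqref{flaw}, a chain of cells of level at least $j$ with diameter at least $n/3$ yields a path of such sites with diameter at least $n/4$. So $B_1(x)$ contains such a chain with probability at most $\frac12e^{-cn}$. By induction from $q_0=0$, we get $q_k\le e^{-cn}$ for all $k$.

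The event $T(z)$ also requires such a chain, so $\sum_{z\subset x}\P(T(z))\le1/2$. The inclusions \eqref{nest} do not need (H$_k$), and give $\bar\alpha_j\le2$ and $\bar\beta_j\le2^{1-j}nm$. Hence $h_k'\le2nm$. The argument for \eqref{SP}, omitting the events $T_{\rm par}$ and $T_{\rm ser}$, bounds $S_j+P_j$ by $C(n,m)2^{-j}$.
\end{proof}

The next lemma is a quantitative form of the enhancement argument used by Broman and Camia \cite{BC}.

\begin{lemma}\label{enh}
There is a constant $C_0$ such that, if $\delta_0$ is small and $n$ is large, then $q_k<C_0\delta$ for all $k$ and all $s\in[s_0-\delta_0,s_C]$. In particular $s_C<s_0$.
\end{lemma}

\begin{proof}
It suffices to treat $s\le s_0$. Consider a crossing of a domino of unit squares at depth $k+1$, with $j=1$. One orientation of site dominoes, say $\{y,y+(0,1)\}$, is flawed with probability at least $q_k/2$. We compare with a model on sites alone. The dominoes of this orientation with $y\in10\mathbb Z^2$ are {\it active} independently with probability $\tau$. An active domino joins its four horizontal neighbours if they are all deleted. Sites at distance at least 200 from the boundary are deleted with probability $\sigma$, and the others with probability $s$. If $\psi(\sigma,\tau)$ is the crossing probability in this model, then the true crossing probability is at least $\psi(s,q_k/4)$.

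Suppose that a site $z$ with parameter $\sigma$ is pivotal. Delete it, and deactivate the dominoes within distance 120 one at a time. Either one of them becomes pivotal, or $z$ is still pivotal at the end. In the latter case apply Lemma \ref{route} about the nearest $y\in10\mathbb Z^2$, with $a,b=y\pm(5,0)$. Let the deleted sites in $Q$ be those of the two paths, together with $y+(\pm i,0)$ for $1\le i\le5$ and $y+(\pm1,1)$. Then the domino at $y$ is pivotal. We have changed boundedly many variables and activated nothing. So $\partial_\sigma\psi\lesssim\partial_\tau\psi$ for $\tau\le1/2$ and $\sigma$ in a fixed neighbourhood of $s_0$. Integrating, for some constant $c_1>0$,
$$\psi(s,q_k/4)\ge\psi(s+c_1q_k,0).$$

Put $C_0=1/c_1$ and suppose that $q_k\ge C_0\delta$. Then $s+c_1q_k\ge s_0$. Box crossing estimates at criticality, with a constant cost for crossing the margins, give $q_{k+1}\ge c_2>0$. Take $\delta_0\le c_1c_2/2$ and repeat the comparison at depth $k+2$. Now $\sigma\ge s_0+c_1c_2/2$ is uniformly supercritical. Divide a domino lengthwise into $\asymp\sqrt n$ strips of width about $\sqrt n$ sites. These are crossed independently, each with probability $\gtrsim1$. So, in either orientation, two adjacent copies of $F$ cross the domino the short way with probability at most $e^{-c\sqrt n}$.

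For $p\ge p_C$, however, one of these two probabilities is at least $(4m)^{-2}$. This is \cite[Lemma 3.6]{FF}, whose proof follows \cite{DM} and is also valid for $m=n$. For large $n$ we have a contradiction.
\end{proof}

We also note that
\begin{equation}\label{Klarge}
K\to\infty\text{ as }n\to\infty,\text{ uniformly over those $s\in[s_0-\delta_0,s_0)$ with }q_1\le(C_0+1)\delta .
\end{equation}
For if $K$ stayed bounded, then $q_1$ would be bounded below by (P1), while $L\to\infty$ would force $\delta\to0$.

Fix $\delta_0$ as in Lemma \ref{enh}, with $(C_0+1)\delta_0\le\eps$.

\begin{prop}\label{H}
Let $n$ be large and $s\in[s_0-\delta_0,s_C]$. Then $q_k\le\eps\delta/2$ and {\rm(H$_k$)} holds, for all $k$.
\end{prop}

\begin{proof}
By Lemma \ref{enh} and \eqref{Klarge}, only the bound on $q_k$ needs proof. If it fails, then by continuity and Lemma \ref{far} there are $k\ge1$ and $s_2\le s_C$ with $q_k(s_2)=\eps\delta_2/2$, where $\delta_2=s_0-s_2<\delta_0/2$. Choose $s_1<s_2$ such that
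$$\int_{s_1}^{s_2}(1+g_k')\,ds=\eps\delta_2/4 .$$
On $[s_1,s_2]$ we have $\delta_2\le\delta\le2\delta_2$, and (H$_{k+1}$) holds. Moreover
$$g_{k+1}(s_1)\ge g_k(s_1)\ge g_k(s_2)-\eps\delta_2/4\ge\eps\delta_2/4 .$$
Let $K_*$ be the infimum of $K$ on $[s_1,s_2]$. Integrating Lemma \ref{growth} gives
$$g_{k+1}(s_2)\ge\tfrac14\eps\delta_2\,e^{c\eps K_*}.$$
But $g_{k+1}(s_2)\lesssim\delta_2$ by Lemma \ref{enh}. For large $n$ this contradicts \eqref{Klarge}.
\end{proof}

\subsection{Proof of Theorems \ref{cont} and \ref{sqrt}}\label{end}

Fix $n\ge n_0$ and $m$. Constants may now depend on both. Let $J=(s_0-\delta_0,s_C)$. By Proposition \ref{H}, Proposition \ref{diff} holds for all $k$ on the closure of $J$.
\medskip

\noindent{\it Proof of Theorem \ref{cont}.}
By \eqref{second}, $h_k''\ge-C(h_k')^2$, so $e^{Ch_k}$ is convex on $J$. These functions take values in $[1,e^C]$. Hence $h_k'$ is bounded on compact subsets of $J$, uniformly in $k$. By \eqref{second} again, so is $|h_k''|$. Lemma \ref{far} gives the same bounds on $[0,s_0-\delta_0/2]$. By the Arzel\`a--Ascoli theorem, $h$ is differentiable on $[0,s_C)$, its derivative is locally Lipschitz, and $h_k'\to h'$ locally uniformly. Finally, $h$ is left-continuous at $s_C$, as a supremum of continuous increasing functions.
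\hfill$\Box$
\medskip

\noindent{\it Proof of Theorem \ref{sqrt}.}
We first pass to the limit in \eqref{second}. On a compact subset of $J$, \eqref{tail} bounds $\sum_{i\ge j}I_i^k$ by a constant times $I_j^k$. So $I_j^k$ decays exponentially in $j$, uniformly in $k$. Since $\sum_jI_j^k\to h'$, and $h'_{k-j+1}\to h'$ for each fixed $j$, the sum in \eqref{second} converges boundedly to $(h')^3$. Integrating over subintervals and letting $k\to\infty$ gives
\begin{equation}\label{ode}
c\,(h')^3-C(h')^2\le h''\le C(h')^3\qquad\text{almost everywhere on }J.
\end{equation}

We claim that $h'(s)\to\infty$ as $s\nearrow s_C$. Suppose not. As $e^{Ch}$ is convex, $h'$ is then bounded on $J$. The limit $I_j^\infty=\lim_kI_j^k$ exists and is left-continuous in $s$. This is because each pivotal probability is a difference of two conditional crossing probabilities, and these are continuous in $s$ and increase with both $k$ and $s$. By Fatou's lemma, $\sum_jI_j^\infty\le h'$ on $J$, and hence $\sum_jI_j^\infty(s_C)<\infty$. Choose $j\ge2$ with $CI_j^\infty(s_C)<1/2$, where $C$ is the constant in \eqref{tail}. For all large $k$,
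$$h_k'(s_C)\le(nm)^j+\tfrac12h'_{k-j+1}(s_C).$$
Therefore $B=\sup_kh_k'(s_C)$ is finite.

Now fix $k$ and let $s$ increase beyond $s_C$. As long as $q_k\le\eps\delta$, hypothesis (H$_k$) holds, by \eqref{Klarge}. Writing $X=\max_{i\le k}h_i'$, Proposition \ref{diff} then gives $h_i''\le CX^3$ for $i\le k$, and $q_k'\le CX$. At $s_C$ we have $X\le B$ and $q_k\le\eps\delta/2$. So there is $\zeta>0$, independent of $k$, such that $X\le2B$ and $q_k\le\eps\delta$ on $[s_C,s_C+\zeta]$. Thus $h(s_C+\zeta)\le\eps<1$, that is, $\theta(p_C-\zeta)>0$. This contradiction proves the claim.

Near $s_C$, \eqref{ode} now shows that $h''$ is comparable to $(h')^3$. In particular $h$ is strictly convex there. The locally Lipschitz function $(h')^{-2}$ tends to $0$ at $s_C$, and its derivative $-2h''/(h')^3$ lies between two negative constants. Hence $(h')^{-2}$ is comparable to $s_C-s$. Since $\theta'(p)=h'(1-p)$, the theorem follows.
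\hfill$\Box$

\section{Final remarks}

Couple the constructions for all $p$ by giving each rectangle an independent uniform label, and consider the least $p$ at which $F$ crosses the square. The theorems say that this random variable has a single atom, at $p_C$. The rest of its law has a continuous density on $(p_C,1]$, which blows up like $(p-p_C)^{-1/2}$.

The proof gives no useful value of $n_0$. Its central step \eqref{win} needs $K$ to exceed a constant coming from the near-critical estimates, so it says nothing about coarse grids such as $2\times2$ or $3\times3$. Nor does it cover grids with $m$ arbitrarily large compared with $n$.

\begin{ques}
Do Theorems \ref{cont} and \ref{sqrt} hold for all $m=n\ge2$? Is $\theta$ then concave on the whole of $[p_C,1]$?
\end{ques}

\begin{ques}
For the grids of Theorem \ref{sqrt}, does $(\theta(p)-\theta(p_C))/(p-p_C)^{1/2}$ converge as $p\searrow p_C$?
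\end{ques}

\end{document}
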